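\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{xspace}

\newcommand{\oct}{\textsc{oct}\xspace}
\newcommand{\octn}{\operatorname{oct}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\biptw}{\ensuremath{\mathrm{BIP}\cap\mathcal{G}_{\mathrm{tw}(w)}}}
\newcommand{\biptwoct}{$(\biptw)$-\oct}
\newcommand{\containment}{NP~$\subseteq$~coNP$/$poly\xspace}
\newcommand{\T}{\mathcal{T}}
\newcommand{\PP}{\mathcal{P}}

\title{On a Simple Quadratic Kernel for a Structural Parameterization of
Odd Cycle Transversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simple Quadratic Kernel for a Structural Parameterization of OCT}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Odd Cycle Transversal} (\oct) one must decide whether at most~$\ell$
vertices suffice to meet all odd cycles of a graph~$G$. Jansen and Kratsch
showed that, given a set~$X$ of~$k$ vertices such that~$G-X$ is bipartite and
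has treewidth at most a constant~$w$, an instance can be reduced
to~$\BigO(k^{\BigO(w^3)})$ vertices in deterministic polynomial time.

We give a short, elementary proof of this theorem, with the stronger bound
of~$2^{\BigO(w)}k^2$ vertices and edges. The main step is a single reduction
rule, justified by Menger's theorem, which brings the degree of every vertex
of~$X$ below~$4k$. After this step the graph splits into a small core and parts
with neighborhoods of constant size, and these parts are shrunk by brute force.
The exponent two is optimal for the encoding size, unless \containment.
\end{abstract}

\section{Introduction}

An \emph{odd cycle transversal} of a graph is a set of vertices whose removal
leaves a bipartite graph. \textsc{Odd Cycle Transversal} (\oct) is the
NP-complete problem of deciding whether there is such a set of size at
most~$\ell$. Reed, Smith and Vetta~\cite{RSV} proved that it is
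fixed-parameter tractable with respect to~$\ell$.

This paper concerns preprocessing for \oct. A \emph{kernel} for a
parameterized problem maps, in polynomial time, each instance with
parameter~$k$ to an instance of the same problem that has the same answer, and
whose size and parameter are bounded in terms of~$k$ alone. The kernel is
\emph{polynomial} if the bound is. Write \biptw{} for the class of bipartite
graphs of treewidth at most~$w$. Jansen and Kratsch~\cite{JK} introduced the
following problem, which for~$w=1$ is \oct parameterized by the size of a
feedback vertex set.

\begin{quote}
\noindent\textbf{$(\biptw)$-OCT}

\noindent\textbf{Input:} A triple~$(G,X,\ell)$, where~$G$ is a graph,~$\ell$ is
an integer, and~$X\subseteq V(G)$ satisfies~$G-X\in\biptw$.

\noindent\textbf{Parameter:} $k:=|X|$.

\noindent\textbf{Question:} Does~$G$ have an odd cycle transversal with at
most~$\ell$ vertices?
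\end{quote}

Their main theorem gives, for every fixed~$w\geq1$, a deterministic kernel
with~$\BigO(k^{\BigO(w^3)})$ vertices.

\textbf{Our contribution.}
We give a simpler proof of that theorem, which also improves the bound
to~$2^{\BigO(w)}k^2$ vertices and edges (Theorem~\ref{thm:kernel}). The only
outside results it uses are Menger's theorem and an algorithm for computing
tree decompositions.

The proof in~\cite{JK} cuts~$G-X$ into regions that have few neighbors
outside~$X$, but may be adjacent to all of~$X$. Controlling this adjacency
accounts for most of the work. It takes two annotated versions of the problem,
a hitting set for certain paths between vertices of~$X$, a bound on the number
of components, a replacement lemma for separators, and above all a count of
the cuts of a labeled graph by means of important separators.

We remove the adjacency instead. Split each vertex of~$X$ into two terminals so
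that the graph becomes bipartite. At each terminal, keep only the edges that
start a maximum fan of paths to the other terminals. A recoloring argument
shows that the optimum does not change. Afterwards~$X$ has at most~$4k^2$
neighbors, so we can choose regions that do not touch~$X$ at all. Such a region
has at most~$2w+2$ neighbors in the whole graph. A solution can treat them in
only~$3^{2w+2}$ ways, and it suffices to keep one best response to each. None
of the tools listed in the previous paragraph is needed.

\textbf{Related work.}
For the parameter~$\ell$, Kratsch and Wahlstr\"om obtained randomized
polynomial kernels from representations of gammoids~\cite{KW14,KW12}, and
Jansen, Pilipczuk and van Leeuwen~\cite{JPvL} gave a deterministic one on
planar graphs. Recently Koana and Kumabe~\cite{KK} found a deterministic kernel
with~$\BigO(\ell^{12})$ vertices and edges on general graphs. As one may
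assume~$\ell<k$, their result gives a second proof of the theorem of~\cite{JK}.
It builds approximate representations of gammoids using Wronskians, computes
representative families from them, and then runs the cut-covering argument
of~\cite{KW12}. Our proof needs no matroids or algebra. It does rely on bounded
treewidth, and so does not recover their more general result.

Several of our ingredients are borrowed. The split graph is due to Reed, Smith
and Vetta~\cite{RSV}. Pushing a solution onto a minimum cut around one terminal
is a standard argument for multiway cuts~\cite{DJPSY,Marx}. Degree reduction
underlies Thomass\'e's kernel for \textsc{Feedback Vertex Set}~\cite{Thomasse},
and Fomin et al.~\cite{FLMPS} combine it with the replacement of protrusions.
Lemma~\ref{lem:decomposition} is the usual protrusion
decomposition~\cite{Meta}, a version of which appears in~\cite{JK}. Marking
useful vertices and bypassing the others, as in Lemma~\ref{lem:replacement}, is
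also how the kernel of~\cite{JK} ends. What we add is the degree reduction for
\oct (Theorem~\ref{thm:degree}), for which we know of no earlier source, and
the observation that it makes the rest of the proof routine.

\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation. The degree reduction is the subject of
Section~\ref{sec:fans}, and Section~\ref{sec:kernel} derives the kernel from
it. Section~\ref{sec:lower} records a matching lower bound. Complete proofs
follow in the appendix.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and undirected, without loops or parallel edges.
For~$D\subseteq V(G)$, let~$N_G(D)$ be the set of vertices outside~$D$ with a
neighbor in~$D$, and let~$N_G[D]:=D\cup N_G(D)$. The \emph{interior} of a path
consists of its vertices other than the two ends. A \emph{$2$-coloring} always
means a proper coloring with the colors~$0$ and~$1$. We write~$\octn(G)$ for
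the minimum size of an odd cycle transversal of~$G$.

A \emph{tree decomposition} assigns a \emph{bag} of vertices to each node of a
tree, so that every edge lies in a bag and the nodes whose bags contain any
given vertex form a nonempty subtree. A graph has \emph{treewidth} at most~$w$
if it has a tree decomposition with bags of size at most~$w+1$. Such a graph
on~$n$ vertices has at most~$wn$ edges. For fixed~$w$, such a decomposition can
be found in linear time when one exists~\cite{Bodlaender}. By duplicating bags
we may assume that its tree has maximum degree at most three.

We use Menger's theorem in the following form, where a vertex of~$A\cap B$
counts as a path from~$A$ to~$B$.

\begin{proposition}[Menger's theorem, see~{\cite[Chapter~9]{Schrijver}}]
\label{prop:menger}
Let~$A$ and~$B$ be vertex sets in a graph. A maximum family~$\PP$ of pairwise
vertex-disjoint paths from~$A$ to~$B$ can be computed in polynomial time. There
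is a set~$C$, consisting of exactly one vertex from each path in~$\PP$, that
meets every path from~$A$ to~$B$.
\end{proposition}

\section{Combinatorial properties of fans in the split graph}\label{sec:fans}

In this section~$X$ may be any odd cycle transversal of~$G$; treewidth plays no
role. We first unfold~$G$ into a bipartite graph with the same edges.

\begin{definition}[cf.~\cite{RSV}]\label{def:split}
Fix a $2$-coloring~$b$ of~$G-X$. A \emph{split graph}~$H$ of~$(G,X)$ is built
from~$G-X$ as follows.
\begin{itemize}
\item For each~$x\in X$, add two \emph{terminals}~$x_0,x_1$ and
set~$b(x_i):=i$.
\item For each edge~$\{x,v\}$ of~$G$ with~$x\in X$ and~$v\notin X$, add the
edge~$\{x_{1-b(v)},v\}$.
\item For each edge~$\{x,y\}$ of~$G[X]$, add exactly one of~$\{x_0,y_1\}$
and~$\{x_1,y_0\}$.
\end{itemize}
Let~$T$ be the set of terminals. Let~$\pi\colon V(H)\to V(G)$ send~$x_0$
and~$x_1$ to~$x$ and fix all other vertices.
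\end{definition}

By construction~$b$ is a $2$-coloring of~$H$, and~$\pi$ induces a bijection
from~$E(H)$ to~$E(G)$. Our reduction rule acts on both graphs at once.

\begin{quote}
\textbf{Fan rule at a terminal~$t$.} In~$H-t$, compute a maximum family~$\PP$
of pairwise vertex-disjoint paths from~$N_H(t)$ to~$T\setminus\{t\}$. Keep the
edges from~$t$ to the first vertices of these paths. Delete all other edges
at~$t$ from~$H$, and delete their images from~$G$.
\end{quote}

To see why the rule should be safe, consider the cut~$C$ around~$t$ given by
Menger's theorem. Given a solution of the reduced graph, we restore all
vertices on the side of~$t$ and color that side by~$b$, which takes care of the
deleted edges. If the solution left the path from~$t$ to a vertex~$z\in C$
intact, then parity along this path shows that~$z$ already has the right color.
If the solution spent a vertex on the path, then we spend it on~$z$ instead.

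\begin{lemma}[Fan lemma]\label{lem:fan}
The fan rule does not change~$\octn(G)$.
\end{lemma}

At most~$|T|-1$ edges survive at~$t$. Applying the rule once at each terminal
therefore gives the following theorem.

\begin{theorem}\label{thm:degree}
Given a graph~$G$ and an odd cycle transversal~$X$ of size~$k$, one can in
polynomial time delete edges incident with~$X$ so that~$\octn(G)$ is unchanged
and every vertex of~$X$ has degree at most~$4k-2$.
\end{theorem}

\section{Quadratic kernelization for $(\biptw)$-OCT}\label{sec:kernel}

By Theorem~\ref{thm:degree} we may assume that the graph~$F:=G-X$ is attached
to~$X$ through a set~$Y$ of at most~$4k^2$ vertices. Bounded treewidth lets us
extend~$Y$ to a core~$W$ such that the rest of~$F$ falls into few parts, each
with a small neighborhood. The parts need not be connected.

\begin{lemma}\label{lem:decomposition}
Fix~$w\geq1$. Given a graph~$F$ of treewidth at most~$w$ and a nonempty
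set~$Y\subseteq V(F)$, one can compute in polynomial time a set~$W\supseteq Y$
of at most~$2(w+1)|Y|$ vertices and a partition of~$V(F)\setminus W$ into at
most~$6|Y|$ parts, such that every part~$D$ satisfies~$N_F(D)\subseteq W$
and~$|N_F(D)|\leq2w+2$.
\end{lemma}

A part contains no vertex of~$Y$, so its neighborhood is small in~$G$ as well.
A solution deletes each neighbor or gives it one of two colors. For each of
these patterns we mark one cheapest way of handling the part. The unmarked
vertices need never be deleted, so they matter only for the parity of the
connections they provide, and short paths can take their place.

\begin{lemma}\label{lem:replacement}
Fix~$r\geq1$. Let~$G$ be a graph and let~$D\subseteq V(G)$ be such
that~$G[N_G[D]]$ is bipartite and~$|N_G(D)|\leq r$. In polynomial time one can
compute a graph~$G'$ and a set~$D'\subseteq V(G')$ of at most~$r^2(3^r+1)^2$
vertices such that
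\[
G'-D'=G-D,\qquad N_{G'}(D')\subseteq N_G(D),\qquad \octn(G')=\octn(G).
\]
\end{lemma}

Shrinking each of the~$\BigO(k^2)$ parts in this way completes the
kernelization.

\begin{theorem}\label{thm:kernel}
Let~$w\geq1$ be fixed. Then \biptwoct has a deterministic kernel
with~$2^{\BigO(w)}k^2$ vertices and edges. In particular, it has a polynomial
kernel with~$\BigO(k^{\BigO(w^3)})$ vertices.
\end{theorem}

\section{A lower bound for kernelization}\label{sec:lower}

For fixed~$w$, the output of Theorem~\ref{thm:kernel} can be written
with~$\BigO(k^2\log k)$ bits. A standard reduction from \textsc{Vertex Cover},
combined with a theorem of Dell and van Melkebeek~\cite{DvM}, shows that the
exponent cannot be lowered. This fact is not used in the proof of
Theorem~\ref{thm:kernel}.

\begin{proposition}\label{prop:lower}
Let~$w\geq1$ and~$\varepsilon>0$. Unless \containment, the problem \biptwoct
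has no kernel with~$\BigO(k^{2-\varepsilon})$ bits.
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

The kernelization theorem of Jansen and Kratsch follows from~$2k$ maximum flow
computations and a routine treatment of graphs of bounded treewidth. The
resulting kernel is quadratic for every~$w$, with the treewidth affecting only
the constant factor.

Since Theorem~\ref{thm:degree} holds for an arbitrary odd cycle transversal, it
is also available when the parameter is~$\ell$. It would be interesting to know
whether it can be extended to a polynomial kernel for that parameter which
avoids the algebraic tools of~\cite{KK,KW14,KW12}.

\begin{thebibliography}{99}

\bibitem{Bodlaender}
H.~L. Bodlaender.
A linear-time algorithm for finding tree-decompositions of small treewidth.
\emph{SIAM J. Comput.}, 25(6):1305--1317, 1996.

\bibitem{Meta}
H.~L. Bodlaender, F.~V. Fomin, D.~Lokshtanov, E.~Penninkx, S.~Saurabh, and
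D.~M. Thilikos.
(Meta) Kernelization.
In \emph{Proc. 50th FOCS}, pages 629--638, 2009.

\bibitem{DJPSY}
E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour, and
M.~Yannakakis.
The complexity of multiterminal cuts.
\emph{SIAM J. Comput.}, 23(4):864--894, 1994.

\bibitem{DvM}
H.~Dell and D.~van Melkebeek.
Satisfiability allows no nontrivial sparsification unless the polynomial-time
hierarchy collapses.
\emph{J. ACM}, 61(4), article 23, 2014.

\bibitem{FLMPS}
F.~V. Fomin, D.~Lokshtanov, N.~Misra, G.~Philip, and S.~Saurabh.
Hitting forbidden minors: Approximation and kernelization.
In \emph{Proc. 28th STACS}, pages 189--200, 2011.

\bibitem{JK}
B.~M.~P. Jansen and S.~Kratsch.
On polynomial kernels for structural parameterizations of Odd Cycle
Transversal.
In \emph{Proc. 6th IPEC}, 2011. arXiv:1107.3658.

\bibitem{JPvL}
B.~M.~P. Jansen, M.~Pilipczuk, and E.~J. van Leeuwen.
A deterministic polynomial kernel for Odd Cycle Transversal and Vertex Multiway
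Cut in planar graphs.
In \emph{Proc. 36th STACS}, pages 39:1--39:18, 2019.

\bibitem{KK}
T.~Koana and S.~Kumabe.
A deterministic polynomial kernel for Odd Cycle Transversal.
arXiv:2609.29141, 2026.

\bibitem{KW14}
S.~Kratsch and M.~Wahlstr\"om.
Compression via matroids: A randomized polynomial kernel for Odd Cycle
Transversal.
\emph{ACM Trans. Algorithms}, 10(4):20:1--20:15, 2014.

\bibitem{KW12}
S.~Kratsch and M.~Wahlstr\"om.
Representative sets and irrelevant vertices: New tools for kernelization.
In \emph{Proc. 53rd FOCS}, pages 450--459, 2012.

\bibitem{Marx}
D.~Marx.
Parameterized graph separation problems.
\emph{Theor. Comput. Sci.}, 351(3):394--406, 2006.

\bibitem{RSV}
B.~Reed, K.~Smith, and A.~Vetta.
Finding odd cycle transversals.
\emph{Oper. Res. Lett.}, 32(4):299--301, 2004.

\bibitem{Schrijver}
A.~Schrijver.
\emph{Combinatorial Optimization: Polyhedra and Efficiency}.
Springer, 2003.

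\bibitem{Thomasse}
S.~Thomass\'e.
A $4k^2$ kernel for feedback vertex set.
\emph{ACM Trans. Algorithms}, 6(2), article 32, 2010.

\end{thebibliography}

\appendix

\section{Proofs for Section~\ref{sec:fans}}

\subsection{Proof of Lemma~\ref{lem:fan}}

\begin{proof}
Let~$G$ and~$H$ be the graphs before the rule is applied at~$t$, let~$G^-$ be
what remains of~$G$, and let~$x:=\pi(t)$. Clearly~$\octn(G^-)\leq\octn(G)$. For
the converse, let~$S$ be an odd cycle transversal of~$G^-$ and let~$c$ be a
$2$-coloring of~$G^--S$. If~$x\in S$, then~$G-S=G^--S$ and we are done. So
let~$x\notin S$. By swapping the colors of~$c$ we may assume that~$c(x)=b(t)$.

Let~$C$ be the set that Proposition~\ref{prop:menger} provides for the
family~$\PP$ in~$H-t$. Let~$R$ be the set of vertices other than~$t$ that are
reachable from~$t$ in~$H-C$. Since~$C$ meets every path from~$t$ to another
terminal,~$R$ contains no terminal. Thus~$R\subseteq V(G)\setminus X$,
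and~$\pi(u)\in R$ holds only for~$u\in R$.

For~$z\in C$, let~$P_z$ be the path that starts at~$t$ and then follows the
member of~$\PP$ containing~$z$, from its first vertex up to~$z$. The rule
deletes no edge of~$P_z$. As~$z$ is the only vertex of~$C$ on~$P_z$, the
interior of~$P_z$ lies in~$R$. Moreover, these interiors are pairwise disjoint.
Define
\[
S':=(S\setminus R)\cup
\{\pi(z)\mid z\in C\text{ and the interior of }P_z\text{ meets }S\}.
\]
Each added vertex is paid for by a different vertex of~$S\cap R$,
so~$|S'|\leq|S|$. For~$v\in V(G)\setminus S'$, put~$c'(v):=b(v)$ if~$v\in R$
and~$c'(v):=c(v)$ otherwise. This is well defined
because~$S\setminus R\subseteq S'$. We claim that
\begin{equation}\label{eq:agree}
c'(\pi(u))=b(u)\qquad
\text{for all }u\in\{t\}\cup R\cup C\text{ with }\pi(u)\notin S'.
\end{equation}
For~$u\in R$ this is the definition of~$c'$, and for~$u=t$ it is our assumption
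on~$c$. Let~$u\in C$. Then~$\pi(u)\notin R$, so~$c'(\pi(u))=c(\pi(u))$. Since
$\pi(u)\notin S'$, the set~$S$ contains neither~$\pi(u)$ nor an interior vertex
of~$P_u$. It does not contain~$x$ either, so~$\pi$ maps~$P_u$ to a walk
in~$G^--S$. Hence both~$b$ and~$c\circ\pi$ alternate along~$P_u$. They agree
at~$t$, and therefore at~$u$. This proves~\eqref{eq:agree}.

Every edge of~$G-S'$ is the image of an edge~$\{u,v\}$ of~$H$. If~$u$ or~$v$
lies in~$\{t\}\cup R$, then both lie in~$\{t\}\cup R\cup C$,
and~\eqref{eq:agree} gives~$c'(\pi(u))=b(u)\neq b(v)=c'(\pi(v))$. Otherwise the
image is an edge of~$G^--S$, and~$c'$ agrees with~$c$ on both of its ends.
So~$c'$ is a $2$-coloring of~$G-S'$, and~$\octn(G)\leq|S'|\leq|S|$.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:degree}}

\begin{proof}
Build a split graph~$H$ and apply the fan rule at each of its~$2k$ terminals in
turn. After each step the current~$H$ is a split graph of the current~$(G,X)$,
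so Lemma~\ref{lem:fan} applies every time. The paths of~$\PP$ end in distinct
terminals other than~$t$, so the step at~$t$ leaves at most~$2k-1$ edges
at~$t$. Later steps only delete edges. Finally, the degree of~$x\in X$ in~$G$
is the sum of the degrees of~$x_0$ and~$x_1$ in~$H$.
\qed
\end{proof}

\section{Proofs for Section~\ref{sec:kernel}}

\subsection{Proof of Lemma~\ref{lem:decomposition}}

\begin{proof}
Compute a tree decomposition of~$F$ with bags of size at most~$w+1$, whose
tree~$\T$ has maximum degree at most three. For each~$y\in Y$, mark one node
whose bag contains~$y$. Let~$\T'$ be the smallest subtree containing these
nodes, and also mark the nodes that have degree three in~$\T'$. Since~$\T'$ has
at most~$|Y|$ leaves, at most~$2|Y|$ nodes are marked in total. Let~$W$ be the
union of their bags.

Removing the marked nodes from~$\T$ leaves at most~$6|Y|$ components, as each
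of them is adjacent to a marked node. No component~$K$ is adjacent to three
marked nodes: the paths joining these nodes would lie in~$\T'$ and branch at a
node of~$K$, which would then be marked.

Each vertex outside~$W$ occurs in the bags of exactly one component~$K$.
Let~$D_K$ be the set of those that occur in~$K$. The nonempty sets~$D_K$ are
our parts. If~$u\in N_F(D_K)$, then~$u$ shares a bag with a vertex of~$D_K$,
and this bag belongs to~$K$. As~$u\notin D_K$, it follows that~$u\in W$. So~$u$
occurs both in~$K$ and at a marked node, and hence at one of the at most two
marked nodes adjacent to~$K$. This gives~$|N_F(D_K)|\leq2(w+1)$.
\qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:replacement}}

\begin{proof}
Let~$B:=N_G(D)$ and fix a $2$-coloring~$b$ of~$G[D\cup B]$.

\emph{Marking.}
A set~$Q\subseteq D$ \emph{fits} a pattern~$\sigma\colon B\to\{0,1,*\}$
if~$G[D\setminus Q]$ has a $2$-coloring in which, for all~$v\in B$, no neighbor
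of~$v$ has color~$\sigma(v)$. This can be tested by trying the two colorings of
each component of~$G[D\setminus Q]$. For each~$\sigma$, test all subsets of~$D$
of size at most~$r$, and if one of them fits, let~$Q_\sigma$ be a smallest one.
Let~$Z$ be the union of the sets~$Q_\sigma$, so that~$|Z|\leq r3^r$, and
let~$U:=D\setminus Z$.

We show that some minimum odd cycle transversal of~$G$ avoids~$U$. Take any
minimum one, say~$S$, and a $2$-coloring~$c$ of~$G-S$. Since~$G[D]$ is
bipartite,~$(S\setminus D)\cup B$ is an odd cycle transversal too, and
thus~$|S\cap D|\leq r$. Let~$\sigma$ be~$*$ on~$B\cap S$ and equal to~$c$
on~$B\setminus S$. Then~$S\cap D$ fits~$\sigma$, so~$Q_\sigma$ is defined
and~$|Q_\sigma|\leq|S\cap D|$. Use~$c$ outside~$D$, and inside~$D$ use a
coloring witnessing that~$Q_\sigma$ fits~$\sigma$. This shows
that~$(S\setminus D)\cup Q_\sigma$ is an odd cycle transversal. It is minimum
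and avoids~$U$.

\emph{Bypassing.}
Call two distinct vertices~$u,v\in Z\cup B$ \emph{linked} if~$u,v\in N_G(K)$
for some component~$K$ of~$G[U]$. Obtain~$G'$ from~$G-U$ by joining each linked
pair~$\{u,v\}$ by one path with new interior vertices. The path has two edges
if~$b(u)=b(v)$, and three edges otherwise. Let~$D'$ consist of~$Z$ and the new
vertices. Then~$G'-D'=G-D$ and~$N_{G'}(D')\subseteq B$.
With~$m:=r(3^r+1)\geq|Z\cup B|$ we have~$|D'|\leq m+2\binom{m}{2}=m^2$.

A cycle through a new vertex contains both ends of its path, so some minimum
odd cycle transversal of~$G'$ avoids the new vertices. To prove
that~$\octn(G')=\octn(G)$, it therefore suffices to show for
each~$S\subseteq V(G)\setminus U$ that a $2$-coloring~$c$ of~$G-(U\cup S)$
extends to~$G-S$ if and only if it extends to~$G'-S$.

For~$v\in(Z\cup B)\setminus S$, let~$d(v):=(c(v)+b(v))\bmod2$. The only
$2$-colorings of a component~$K$ of~$G[U]$ are~$b$ and~$1-b$, so~$c$ extends
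to~$K$ exactly when~$d$ is constant on~$N_G(K)\setminus S$. By the choice of
lengths,~$c$ extends to the interior of the new path between~$u$ and~$v$
exactly when~$u\in S$, or~$v\in S$, or~$d(u)=d(v)$. Hence both extensions exist
under the same condition, namely that~$d(u)=d(v)$ for all linked
pairs~$\{u,v\}$ disjoint from~$S$.
\qed
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kernel}}

\begin{proof}
Let~$(G,X,\ell)$ be the input. We may assume that~$0\leq\ell<k$, since
otherwise the answer is known and we return an instance of constant size. Apply
Theorem~\ref{thm:degree}, and keep the name~$G$ for the result. The
graph~$F:=G-X$ is unchanged, and at most~$4k^2$ edges are incident with~$X$. So
the set~$Y:=N_G(X)$ has at most~$4k^2$ vertices. If~$Y$ is empty, then every
odd cycle lies in~$G[X]$ and we return~$(G[X],X,\ell)$.

Otherwise apply Lemma~\ref{lem:decomposition} to~$F$ and~$Y$. It gives a
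set~$W$ of at most~$8(w+1)k^2$ vertices and at most~$24k^2$ parts. A part~$D$
is disjoint from~$Y$, so~$N_G(D)=N_F(D)\subseteq W$. In
particular~$G[N_G[D]]$ is a subgraph of~$F$, and hence bipartite. Apply
Lemma~\ref{lem:replacement} with~$r:=2w+2$ to the parts one after another. This
is possible because all neighbors of a part lie in~$W$, both before and after
its replacement, so replacing one part changes neither~$N_G(D)$
nor~$G[N_G[D]]$ for any other part~$D$. The final graph~$G^*$
satisfies~$\octn(G^*)=\octn(G)$.

Let~$q:=r^2(3^r+1)^2=2^{\BigO(w)}$. Counting separately the contributions
of~$X$, of~$F[W]$, and of the replaced parts, we get
\begin{align*}
|V(G^*)|&\leq k+8(w+1)k^2+24qk^2,\\
|E(G^*)|&\leq 4k^2+8w(w+1)k^2+24(q+r)^2k^2.
\end{align*}
We return~$(G^*,V(G^*),\ell)$. This is a valid instance, as the empty graph
belongs to~\biptw. It is equivalent to the input, and its parameter and its
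numbers of vertices and edges are all at most~$2^{\BigO(w)}k^2$. For fixed~$w$,
every step runs in deterministic polynomial time.
\qed
\end{proof}

\section{Proof for Section~\ref{sec:lower}}

\begin{proof}[of Proposition~\ref{prop:lower}]
Dell and van Melkebeek~\cite{DvM} showed that, unless \containment, no
polynomial-time reduction maps $n$-vertex instances of \textsc{Vertex Cover} to
instances of any fixed language with~$\BigO(n^{2-\varepsilon})$ bits. Given a
graph~$J$ on~$n$ vertices, form~$G$ by adding for each edge a new vertex
adjacent to both of its ends, and let~$X:=V(J)$. Then~$G-X$ is edgeless
and~$k=n$. Deleting a vertex cover of~$J$ from~$G$ leaves a forest. Conversely,
an odd cycle transversal of~$G$ meets all the added triangles, so replacing
each of its new vertices by a neighbor gives a vertex cover of~$J$.
Thus~$\octn(G)$ is the vertex cover number of~$J$, and a kernel
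with~$\BigO(k^{2-\varepsilon})$ bits would yield a reduction of the excluded
kind.
\qed
\end{proof}

\end{document}
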